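\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newtheorem{example}[theorem]{{\sc Example}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\At}{\widetilde{A}}
\newcommand{\ol}{\overline}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\GAP}{GAP}

\begin{document}
\title[Stein's method for random product measurements]{Stein's method of exchangeable pairs for random product measurements and the Aaronson--Chen conjecture}
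\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ qubits of an arbitrary pure state are measured in independent, uniformly random single-qubit bases. We prove a fourth moment theorem for the ensemble of conditional states of the unmeasured part. If the normalized collision probability of the outcomes is within $\eps$ of its Gaussian value, then this ensemble is close to the GAP (or Scrooge) measure, except with probability $O(\eps^c+e^{-cn})$. The state need not be random, and nothing is assumed about its higher moments. As an application we prove the conjecture of Aaronson and Chen that a random circuit with at least $n^2$ gates on the square grid has heavy output probability close to $(1+\ln 2)/2$, except with probability $e^{-\Omega(n)}$. The proof derives a Stein identity with a random coefficient from the two regression properties of an exchangeable pair, and iterates it a number of times proportional to $n$.
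\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Stein's method of exchangeable pairs \cite{St86} identifies the law of a random variable $W$ from its response to a small random perturbation. D\"obler \cite{Doe15} proposed to let the perturbation dictate the whole Stein operator. If the first two conditional moments of the increment are close to $\lambda\gamma(W)$ and $2\lambda\eta(W)$, one should work with $\eta g'+\gamma g$, even when $\eta$ is not constant. He also observed that the resulting Stein equation reproduces itself under differentiation, with shifted parameters, and can therefore be iterated. We apply these ideas to two connected problems on measurements of quantum states.

The first is Conjecture 1 of Aaronson and Chen \cite{AC17}, which underlies their heavy output test for quantum supremacy. It asserts that for a random circuit with at least $n^2$ gates on a grid of $n$ qubits, the more likely half of the outputs has total probability at least $(1+\ln2)/2-\delta$, except for a fraction $e^{-\Omega(n)}$ of the circuits. A variant for brickwork circuits, with a constant lower bound on the distance from the uniform distribution, was proved in \cite{Nie23}. Concentration of the collision probability is shown in \cite{HH26}, and the law of a single output probability is treated in \cite{SH26,Hu26}. These works use $k$-designs, that is, ensembles whose first $k$ moments are close to those of the uniform one. Spectral gap estimates such as \cite{CHH24} give designs after $C_kn^2$ gates, where $C_k\to\infty$, whereas the conjecture allows only $n^2$ gates however small $\delta$ is. The faster constructions of \cite{HM23,SHH25} use other architectures. As far as we know, the conjecture has remained open.

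The second problem is known as \textit{deep thermalization}. Measuring a large environment leaves a small system in a random pure state. For sufficiently entangled states, the law of this state is expected to be the GAP or Scrooge measure \cite{JRW94,GLM16} of the reduced density matrix, and one asks which assumptions guarantee this \cite{Cot23,Mar24,CDL24}. It holds for every state if the basis of the \textit{entire} environment is Haar distributed \cite{GLM16,WR22}. It holds up to the $k$-th moment if the state or the basis is drawn from a design whose order grows with $k$ \cite{Cot23,MHHP26}. It is also known in solvable models \cite{HC22} and, in a generalized form, under no-resonance conditions of all orders \cite{Mar24}. For a fixed basis, an approximate $(2k-1)$-design need not even give the correct $k$-th moment \cite{GMQX25}. We are not aware of a general criterion for an individual state whose qubits are measured one by one.

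Our main result, Theorem \ref{gen}, is such a criterion for random single-qubit bases. A single number, the collision probability of the outcomes, controls the entire law of the conditional states, and the failure probability can be exponentially small in $n$. In particular, a $2$-design suffices for all $k$. From this we deduce the Aaronson--Chen conjecture in a stronger form (Theorem \ref{mt}).

The statement of Theorem \ref{gen} is in the spirit of the fourth moment theorem of Nualart and Peccati \cite{NP05}. Its closest precursor is \cite{HHRH25}, where the collision probability of a local random circuit is shown to control the second moment of the output state, and where it is asked whether a similar reduction exists at higher orders. Infinitesimal rotations as exchangeable pairs go back to Stein and were developed in \cite{Me08,CM08}. The calculus of swap operators that we use for second moments is standard; see \cite{DHB22,HHRH25}. The new step is the long iteration of the Stein identity, which turns a polynomially small error into an exponentially small one.

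Section \ref{motivation} describes the circuit model, states Theorem \ref{mt} and explains why one application of Stein's method is not enough. Section \ref{general} develops the approach for an arbitrary state. In Section \ref{applications} we specialize it to random states and prove Theorem \ref{mt}. The longer proofs are collected in Section \ref{proofs}.

\section{Random circuits on the grid and motivation of our approach}\label{motivation}
Let $n\geq4$ be a square and place $n$ qubits on the $\sqrt n\times\sqrt n$ grid. The circuit of \cite{AC17} consists of $s\geq n$ independent Haar distributed two-qubit gates. For $t\leq n$ the $t$-th gate acts on qubit $t$ and a random neighbour. Each later gate acts on an independent, uniformly chosen edge. Let $\psi\in(\C^2)^{\otimes n}$ be the result of applying the circuit to $|0\dots0\rangle$.

Throughout, binary strings $x$ are identified with subsets of $[n]=\{1,\dots,n\}$, and $d_W$ is the $1$-Wasserstein distance. Put
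\[W_x:=2^n\abs{\psi_x}^2\,,\qquad \mu:=2^{-n}\sum_{x}\delta_{W_x}\,,\]
and let $\adv(\psi)$ be the sum of the $2^{n-1}$ largest of the probabilities $\abs{\psi_x}^2$.

\begin{theorem}\label{mt}
For each $\delta>0$ there are $c,C>0$ such that, for all $n$ and all $s\geq\min(n^2,100n^{5/3})$,
\[\PP\Bigl(\Bigl|\adv(\psi)-\frac{1+\ln2}{2}\Bigr|>\delta\Bigr)\leq\PP\bigl(d_W(\mu,\Exp(1))>\delta\bigr)\leq Ce^{-c\min(n,\,s/n)}\,.\]
In particular, for $s\geq n^2$ the right hand side is $Ce^{-cn}$, and Conjecture 1 of \cite{AC17} holds.
\end{theorem}

The proof is given in Section \ref{applications}. We first explain where the exponential law comes from. A unitary applied to one qubit of $\psi$ can be absorbed into the last gate acting on that qubit. Hence the law of $\psi$ is invariant under single-qubit unitaries. For small $t>0$ and an independent, uniformly distributed fourth root of unity $\zeta$, let
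\begin{equation}\label{rot}
R:=\begin{pmatrix}\cos t&\zeta\sin t\\-\ol\zeta\sin t&\cos t\end{pmatrix}.
\end{equation}
Apply $R$ to a uniformly chosen qubit $\ell$ of $\psi$ and call the result $\psi'$. Since $R$ and $R^{-1}$ have the same law, $(\psi,\psi')$ is exchangeable. Write $W=W_\emptyset$, let $W'$ be its counterpart for $\psi'$, and put $Y:=\frac1n\sum_{\ell}W_{\{\ell\}}$.

\begin{prop}\label{regW}
With $\lambda=\sin^2t$ we have, as $t\to0$,
\[\frac1\lambda\E[W'-W\,|\,\psi]=Y-W\quad\text{and}\quad\frac1{2\lambda}\E\bigl[(W'-W)^2\,|\,\psi\bigr]=WY+O(t^2)\,.\]
\end{prop}
\begin{proof}
We have $W'-W=\sin^2t\,(W_{\{\ell\}}-W)+2^{n+1}\sin t\cos t\operatorname{Re}(\zeta\psi_{\{\ell\}}\ol{\psi_\emptyset})$. Now use $\E\zeta=\E\zeta^2=0$.
\end{proof}

If $Y\approx1$, these are the two regression properties of \cite{Doe15} with $\gamma(w)=1-w$ and $\eta(w)=w$. The associated density, proportional to $\eta^{-1}\exp(\int\gamma/\eta)$, is $e^{-w}$; the same operator is used in \cite{FR13}. However, $Y$ is an average of only $n$ terms. Even for a uniformly random unit vector it fluctuates on the scale $n^{-1/2}$, so a bound in terms of $\E\abs{Y-1}$ cannot give Theorem \ref{mt}.

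We therefore keep the random coefficient. For a fixed qubit $\ell$, the regression properties give the exact identity
\[\E\bigl[WW_{\{\ell\}}\,g'(W)+(W_{\{\ell\}}-W)g(W)\bigr]=0\,.\]
This is the Stein identity of $Beta(1,1)$ for $W/(W+W_{\{\ell\}})$, conditionally on the denominator. For $g(w)=w^{r-1}$ it reads $\E W^r=r\,\E[W^{r-1}W_{\{\ell\}}]$. The right hand side is again a moment of amplitudes, with shifted indices, so we can apply the identity once more at another qubit. After $j$ steps there are $r^j$ terms, but each contains an average over roughly $\binom{n}{j/r}$ or more strings. If $j$ is a small multiple of $n$, the gain from this average exceeds the loss by an exponential factor.

\section{The general approach}\label{general}
Let $d\geq1$ and let $\psi\in\C^d\otimes(\C^2)^{\otimes n}$ be a \textit{deterministic} unit vector, with reduced density matrix $\rho$ on $\C^d$. Let $U=U_1\otimes\dots\otimes U_n$, where the $U_\ell$ are independent and Haar distributed on $\mathrm U(2)$. Define $a_x\in\C^d$ by
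\[(I\otimes U)\psi=2^{-n/2}\sum_{x\subseteq[n]}a_x\otimes|x\rangle\,.\]
Measuring the qubits gives the outcome $x$ with probability $p(x)=2^{-n}\abs{a_x}^2$. We consider two random probability measures on Hermitian $d\times d$ matrices,
\[\mu:=2^{-n}\sum_x\delta_{a_xa_x^*}\quad\text{and}\quad\calE:=\sum_{x:\,a_x\neq0}p(x)\,\delta_{a_xa_x^*/\abs{a_x}^2}\,.\]
The second is called the \textit{projected ensemble}. The distance $d_W$ is taken with respect to the Hilbert--Schmidt norm $\norm{\cdot}$.

Let $Z$ be a centered, circularly symmetric complex Gaussian vector with covariance $\rho$, and let $\nu_\rho$ be the law of $ZZ^*$. The GAP measure is defined by
\[\int f\,d\GAP(\rho)=\E\bigl[\abs Z^2f(ZZ^*/\abs Z^2)\bigr]\,.\]
Thus $\GAP(I/d)$ is the uniform law on pure states, and $\nu_1=\Exp(1)$ when $d=1$. Finally, put
\begin{equation}\label{defeps}
m:=2^n\,\E\sum_xp(x)^2=\E\abs{a_\emptyset}^4\,,\qquad\eps:=m-1-\tr\rho^2+2(8/9)^{n/2}\,.
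\end{equation}
Here $1+\tr\rho^2=\E\abs Z^4$. We will see in Proposition \ref{four} that $\eps>0$.

\begin{theorem}\label{gen}
For all $d\geq1$ and $\delta>0$ there are $c\in(0,1]$ and $C>0$ such that, for every $n$ and every unit vector $\psi$,
\[\PP\bigl(d_W(\calE,\GAP(\rho))>4\delta\bigr)\leq\PP\bigl(d_W(\mu,\nu_\rho)>\delta\bigr)\leq C\eps^c\,.\]
\end{theorem}

The proof is given in Section \ref{proofs}.

\begin{remark}
\begin{enumerate}[(i)]
\item For product bases some hypothesis is needed, and a bounded $m$ is not enough. If $d=2$ and $\C^2$ forms a Bell pair with the first qubit, then $\calE$ has two atoms, whatever the state of the other qubits.
\item Smallness of $\eps$ is an infinite temperature condition on the measured qubits, while $\rho$ is arbitrary. We make no claim for general finite temperature environments or for a prescribed basis. The exponent $c$ given by the proof is very small.
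\end{enumerate}
\end{remark}

We call $u=(\alpha,x)$, with $\alpha\in[d]$ and $x\subseteq[n]$, an \textit{index with string $x$}. We write $A_u$ for the $\alpha$-th coordinate of $a_x$, and $u\cup T:=(\alpha,x\cup T)$. For $v=(\beta,y)$ we have
\[\kappa(u,v):=\E[A_u\ol{A_v}]=\rho_{\alpha\beta}1_{\{x=y\}}\,.\]
By invariance of the Haar measure, flipping a fixed set of bits does not change the law of the family $(a_x)_x$. For $S\subseteq[n]$, let $\pi(S)$ be the purity of $S$, that is, the trace of the square of the reduced density matrix of $\psi$ on the qubits in $S$.

\begin{prop}\label{four}
\begin{enumerate}[{\normalfont(a)}]
\item We have $m=(2/3)^n\sum_{S\subseteq[n]}\pi(S)$ and $\eps\geq(8/9)^{n/2}$.
\item If the strings of $u,u',v,v'$ are contained in $B\subseteq[n]$, then
\[\bigl|\E[A_uA_{u'}\ol{A_v}\,\ol{A_{v'}}]-\kappa(u,v)\kappa(u',v')-\kappa(u,v')\kappa(u',v)\bigr|\leq2^{\abs B+1}\eps\,.\]
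\end{enumerate}
\end{prop}

The proof is deferred to Section \ref{proofs}. Next we construct the exchangeable pair. Fix a qubit $\ell$, and obtain $U'$ from $U$ by replacing $U_\ell$ with $RU_\ell$, where $R$ is as in \eqref{rot}. Let $\Delta_u:=A_u(U')-A_u(U)$. If $\ell$ is not in the string of $u$, then
\[\Delta_u=(\cos t-1)A_u+\zeta\sin t\,A_{u\cup\{\ell\}}\,.\]
For such indices $u,v$ and $\lambda=1-\cos t$, we obtain the regression properties
\begin{equation}\label{reg}
\frac1\lambda\E[\Delta_u\,|\,U]=-A_u\,,\qquad\frac1{2\lambda}\E[\Delta_u\ol{\Delta_v}\,|\,U]=A_{u\cup\{\ell\}}\ol{A_{v\cup\{\ell\}}}+O(t^2)\,,
\end{equation}
as well as $\E[\Delta_u\Delta_v\,|\,U]=O(t^4)$. We call a function of $U$ \textit{$S$-invariant} if it does not depend on $(U_\ell)_{\ell\in S}$. An example is $\sum_{T\subseteq S}\abs{A_{u\cup T}}^2$, when the string of $u$ is disjoint from $S$.

\begin{prop}[Iterated Stein identity]\label{iter}
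Let the strings of $u_1,\dots,u_r,v_1,\dots,v_r$ be disjoint from $S$, and let $\chi$ be bounded, measurable and $S$-invariant. Then
\begin{equation}\label{itereq}
\E\Bigl[\chi\prod_{i=1}^rA_{u_i}\prod_{k=1}^r\ol{A_{v_k}}\Bigr]=\sum_{S_1\sqcup\dots\sqcup S_r=S}\E\Bigl[\chi\prod_{i=1}^rA_{u_i\cup S_i}\cdot\ol{A_{v_1\cup S}}\prod_{k=2}^r\ol{A_{v_k}}\Bigr]\,,
\end{equation}
where the sum runs over the $r^{\abs S}$ ordered partitions of $S$ into possibly empty sets.
\end{prop}
\begin{proof}
Let $\ell\in S$. Let $f$ be a polynomial in those $A_u$ and $\ol{A_u}$ whose strings avoid $\ell$, and let the string of $v$ avoid $\ell$. Since $\chi(U')=\chi(U)$, exchangeability gives
\[0=\E\bigl[\chi\ol{\Delta_v}\,(f(U')+f(U))\bigr]=2\E\bigl[\chi\ol{\Delta_v}f(U)\bigr]+\E\bigl[\chi\ol{\Delta_v}\,(f(U')-f(U))\bigr]\,.\]
Expand the last difference to first order. The amplitudes are bounded, so the remainder contributes $O(t^3)$. Insert \eqref{reg}, divide by $2\lambda$ and let $t\to0$. This yields
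\begin{equation}\label{stein}
\E\bigl[\chi\ol{A_v}f\bigr]=\sum_u\E\Bigl[\chi A_{u\cup\{\ell\}}\ol{A_{v\cup\{\ell\}}}\,\frac{\partial f}{\partial A_u}\Bigr]\,.
\end{equation}
With $v=v_1$ and $f=\prod_iA_{u_i}\prod_{k\geq2}\ol{A_{v_k}}$, this is \eqref{itereq} for the set $\{\ell\}$. Each of the $r$ resulting monomials has the original form, and its strings avoid $S\setminus\{\ell\}$. The claim follows by induction on $\abs S$.
\end{proof}

Since $\eps$ only controls fourth moments, we apply this identity to truncated amplitudes. The next result, proved in Section \ref{proofs}, says that they obey Wick's formula up to a power of $\eps$.

\begin{prop}\label{wick}
For each integer $r_0\geq1$ there are $\theta\in(0,1)$ and $L,C>1$, depending only on $r_0$, with the following property. Suppose that $j:=\lfloor\theta\ln(1/\eps)\rfloor\geq1$, and put $K:=L^j$ and $\At_u:=A_u1_{\{\abs{A_u}^2\leq K\}}$. Then $j\leq n/16$, and:
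\begin{enumerate}[{\normalfont(a)}]
\item $\E\abs{A_u\ol{A_v}-\At_u\ol{\At_v}}\leq C2^{-j}$ for all indices $u,v$.
\item If $r\leq r_0$ and the strings of $u_1,\dots,u_r,v_1,\dots,v_r$ are contained in $[j]$, then
\[\Bigl|\E\Bigl[\prod_{i=1}^r\At_{u_i}\ol{\At_{v_i}}\Bigr]-\sum_{\sigma\in\mathfrak S_r}\prod_{i=1}^r\kappa(u_{\sigma(i)},v_i)\Bigr|\leq C2^{-j}\,.\]
\end{enumerate}
\end{prop}

\section{Random states and random circuits}\label{applications}
In this section $\psi$ is random and independent of $U$, so that $\rho$, $m$ and $\eps$ are random variables.

\begin{cor}\label{random}
Let $\rho_0=\E\rho$ or $\rho_0=I/d$, and put $\ol\eps:=\E m-1-\tr\rho_0^2+2(8/9)^{n/2}$. For each $\delta>0$ there are $c,C>0$, depending only on $d$ and $\delta$, such that
\[\PP\bigl(d_W(\calE,\GAP(\rho_0))>4\delta\bigr)\leq\PP\bigl(d_W(\mu,\nu_{\rho_0})>\delta\bigr)\leq C\,\ol\eps^{\,c}\,.\]
\end{cor}
\begin{proof}
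We may assume $\ol\eps\leq1$. For both choices of $\rho_0$ we have $\ol\eps=\E\eps+\E\norm{\rho-\rho_0}^2$. Theorem \ref{gen}, applied conditionally on $\psi$, and Jensen's inequality give $\PP(d_W(\mu,\nu_\rho)>\delta/2)\leq C\ol\eps^{\,c}$. Writing $Z=\rho^{1/2}Z_0$ with $Z_0$ standard shows that $\rho\mapsto\nu_\rho$ is uniformly continuous. Hence Markov's inequality gives $\PP(d_W(\nu_\rho,\nu_{\rho_0})>\delta/2)\leq C'\ol\eps$. The first inequality follows from \eqref{compare} below.
\end{proof}

In the next example $F$ swaps two copies of the whole space, and $F_\ell$ swaps the two copies of qubit $\ell$. By Proposition \ref{four} (a), $m=\tr[O(\psi\psi^*)^{\otimes2}]$ for the positive semidefinite operator
\[O=(2/3)^n\prod_\ell(I+F_\ell)=\sum_P3^{-\abs P}P\otimes P\,,\]
where $P$ runs over the Pauli strings on the $n$ qubits and $\abs P$ is the size of the support. Let $\sigma$ be a density matrix on the whole space, and let $\sigma_P$ be the partial trace of $P\sigma$ over the qubits. Since $OF_\ell=O$ for every $\ell$,
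\begin{equation}\label{Osigma}
\tr\bigl[O(I+F)\sigma^{\otimes2}\bigr]=\sum_P3^{-\abs P}\bigl((\tr\sigma_P)^2+\tr\sigma_P^2\bigr)\,.
\end{equation}

\begin{example}
\begin{enumerate}[(a)]
\item \textit{$2$-designs.} Suppose that $\E(\psi\psi^*)^{\otimes2}\leq(1+\beta)(I+F)/(d2^n)^2$. This holds for every $2$-design with relative error $\beta$, and with $\beta=0$ for uniformly random stabilizer states. Taking $\sigma$ maximally mixed in \eqref{Osigma} and $\rho_0=I/d$ gives $\ol\eps\leq2\beta+2(8/9)^{n/2}$. So the projected ensemble is close to the uniform one, and hence is an approximate $k$-design for every fixed $k$. Here $\psi$ may itself be the conditional state left by measuring part of a larger system.
\item \textit{Hamiltonian dynamics.} Let $H$ have eigenvalues $E_k$ such that $E_k+E_l$ determines the unordered pair $\{k,l\}$. Let $\psi$ have the long-time distribution of $e^{-itH}\psi_0$, and let $\sigma=\E\psi\psi^*$. Expanding in the eigenbasis gives $\E(\psi\psi^*)^{\otimes2}\leq(I+F)\sigma^{\otimes2}$. With $\rho_0=\sigma_I$, we obtain from \eqref{Osigma} that
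\[\ol\eps\leq(d+1)\sum_{P\neq I}3^{-\abs P}\tr\sigma_P^2+2(8/9)^{n/2}\,.\]
The right hand side involves only ordinary time-averaged expectation values.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem \ref{mt}]
The number $\adv(\psi)$ is the integral over $[1/2,1]$ of the quantile function of $\mu$. For $\Exp(1)$ this integral is $(1+\ln2)/2$. Since $d_W$ is the $L^1$ distance between quantile functions, the first inequality follows.

For the second, by enlarging $C$ we may assume $n\geq10^6$, and hence $s\geq100n^{5/3}$. Since $\psi$ and $U\psi$ have the same law, Corollary \ref{random} with $d=1$ shows that it is enough to prove
\begin{equation}\label{goal}
\ol\eps\leq5e^{-\min(n,\,s/n)/80}\,.
\end{equation}

Let $\partial S$ be the set of grid edges with exactly one endpoint in $S$. We claim that
\begin{equation}\label{iso}
\min(\abs S,n-\abs S)\leq\abs{\partial S}^2\,.
\end{equation}
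If every row, or every column, contains an edge of $\partial S$, then $\abs{\partial S}\geq\sqrt n$. Otherwise some row and some column contain none. They intersect, so they lie on the same side, say outside $S$. Then each row and each column meeting $S$ contains an edge of $\partial S$, which gives \eqref{iso}.

Averaging $F_\ell$ over a Haar distributed gate on $\{\ell,\ell'\}$ gives $\frac25(I+F_\ell F_{\ell'})$. Indeed, the average lies in the span of $I$ and $F_\ell F_{\ell'}$, and its trace against each of them is $8$. For an edge $e$ and a function $f$ on subsets of $[n]$, put
\[Q_ef(S):=\begin{cases}\frac25\bigl(f(S\cup e)+f(S\setminus e)\bigr),&e\in\partial S,\\ f(S),&\text{otherwise,}\end{cases}\]
and let $Q$ be the average of $Q_e$ over all edges. The operator $Q$ preserves pointwise inequalities. The expected purities $\pi_t$ after $t$ gates satisfy $\pi_{t+1}=Q\pi_t$ for $t\geq n$; cf.\ \cite{DHB22}.

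Let $h(S):=2^{-\abs S}+2^{\abs S-n}$ and $g(S):=1_{\{S\neq\emptyset,[n]\}}$. As there are at most $2n$ edges,
\begin{equation}\label{Qg}
Qh=h\quad\text{and}\quad Qg(S)\leq e^{-\abs{\partial S}/(10n)}g(S)\,.
\end{equation}
Since $\pi_n\leq1\leq h+g$, it follows that $\pi_s\leq h+Q^{2t}g$ for $t:=\lfloor(s-n)/2\rfloor$. Put $\tau:=t/(10n)$, $b:=n/\tau$ and $\xi:=2^{b^2}e^{-\tau}$. We show by induction on $k\geq0$ that
\[Q^{t+k}g\leq\xi h+e^{-kb/(10n)}g\,.\]
The case $k=0$ is clear. If $\abs{\partial S}<b$, then $Q^{t+k}g(S)\leq e^{-\tau}\leq\xi h(S)$ by \eqref{Qg} and \eqref{iso}. If $\abs{\partial S}\geq b$, we apply $Q$ to the induction hypothesis and use \eqref{Qg}.

Taking $k=t$ gives $\pi_s\leq(1+\xi)h+e^{-n}$. By Proposition \ref{four} (a),
\[\E m\leq2+2\xi+\bigl(4/(3e)\bigr)^n\,.\]
Finally, $\tau\geq s/(40n)\geq2n^{2/3}$. Hence $b^2\leq\tau/2$ and $\xi\leq e^{-\tau/2}\leq e^{-s/(80n)}$. This proves \eqref{goal}.
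\end{proof}

\section{Proofs}\label{proofs}
In this section $\psi$ is again deterministic.

\begin{proof}[Proof of Proposition \ref{four}]
We work on two copies of $\C^d\otimes(\C^2)^{\otimes n}$. Let $F_S:=\prod_{\ell\in S}F_\ell$, let $F_*$ swap the two copies of $\C^d$, and let $\tr_q$ be the partial trace over all qubits. Put
\[M_S:=\tr_q\bigl(F_S(\psi\psi^*)^{\otimes2}\bigr)\,,\qquad D_S:=M_S-2^{-\abs S}\rho^{\otimes2}-2^{\abs S-n}F_*\rho^{\otimes2}\,.\]
Then $\tr M_S=\pi(S)$, so that
\[e(S):=\tr D_S=\pi(S)-2^{-\abs S}-2^{\abs S-n}\tr\rho^2\,.\]

Regard $A=(A_u)$ as a vector and $\kappa=\rho\otimes I$ as a matrix. The differences in (b) are the entries of
\[X:=\E(AA^*)^{\otimes2}-(I+F_*F_{[n]})\kappa^{\otimes2}\,.\]
At each qubit $\ell$, the operator $X$ commutes with $V\otimes V$ for all $V\in\mathrm U(2)$. The commutant is spanned by $I$ and $F_\ell$, and the dual basis with respect to the trace is $(2I-F_\ell)/6$, $(2F_\ell-I)/6$. Since $\tr_q(F_SX)=4^nD_S$, we obtain
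\begin{equation}\label{expand}
X=(2/3)^n\sum_SD_S\otimes\prod_{\ell\notin S}(2I-F_\ell)\prod_{\ell\in S}(2F_\ell-I)\,.
\end{equation}
The entries of $2I-F_\ell$ and $2F_\ell-I$ have modulus at most $2$, and their $(00,00)$ entry is $1$. Taking all four strings empty and tracing over $\C^d\otimes\C^d$ gives
\begin{equation}\label{msum}
m-1-\tr\rho^2=(2/3)^n\sum_Se(S)\,.
\end{equation}
As $(2/3)^n\sum_S2^{-\abs S}=1$, this is the formula in (a).

For a Pauli string $P$, let $\rho_P:=\tr_q(P\psi\psi^*)$. This is a Hermitian matrix, and $\rho_I=\rho$. We have $F_S=2^{-\abs S}\sum_PP\otimes P$, where here and below $P$ runs over the strings supported in $S$. Moreover, $F_*F_{[n]}$ fixes $\psi\otimes\psi$. Therefore
\[M_S=2^{-\abs S}\sum_P\rho_P\otimes\rho_P\,,\qquad M_{S^c}=F_*M_S\,,\qquad D_{S^c}=F_*D_S\,.\]
Taking traces yields
\[\pi(S)=2^{-\abs S}\sum_P(\tr\rho_P)^2\geq2^{-\abs S}\,,\qquad\pi(S^c)=2^{-\abs S}\sum_P\tr\rho_P^2\geq2^{-\abs S}\tr\rho^2\,.\]
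Hence $e(S)\geq-\min(2^{-\abs S},2^{\abs S-n})\geq-2^{-n/2}$. Since $(4/3)^n2^{-n/2}=(8/9)^{n/2}$, it follows from \eqref{msum} that $\eps\geq(8/9)^{n/2}$.

For $\abs S\leq n/2$ the same identities give
\begin{align*}
\norm{D_{S^c}}_{\mathrm{op}}=\norm{D_S}_{\mathrm{op}}&\leq2^{-\abs S}\sum_{P\neq I}\tr\rho_P^2+2^{\abs S-n}\\
&=e(S^c)+2\cdot2^{\abs S-n}\leq e(S^c)+2\cdot2^{-n/2}\,.
\end{align*}
All the numbers $e(S)+2\cdot2^{-n/2}$ are nonnegative. Thus $(2/3)^n\sum_S\norm{D_S}_{\mathrm{op}}\leq2\eps$ by \eqref{msum}, and (b) follows from \eqref{expand}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wick}]
Put $p:=r_0+1$, $b:=p2^p$ and $L:=4r_0(2b)^p$. Choose $\theta\in(0,1)$ so small that
\[\max\bigl(\theta^{1/r_0},\,32e^{-1/\theta}\bigr)\leq\tfrac12L^{-2p}\,.\]
We have $\eps\leq e^{-j/\theta}$, and Proposition \ref{four} (a) gives $j\leq\theta n/16$. Write $\omega:=(2r_0)^{-j}$. All implied constants depend only on $r_0$.

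\medskip
\textit{Step 1: averages over subsets.} Let $B\subseteq[n]$, with $\abs B\leq2j$, contain the strings of $u$ and $v$. Let $k$ be an integer with $j/r_0\leq k\leq j$, and let $Y$ be the average of $A_{u\cup T}\ol{A_{v\cup T}}$ over all $k$-subsets $T$ of $[n]\setminus B$. Then $\E Y=\kappa(u,v)$. By Proposition \ref{four} (b), the term of $\E\abs Y^2$ belonging to a pair $(T,T')$ is within $2^{4j+1}\eps$ of
\[\abs{\kappa(u,v)}^2+\kappa(u,u)\kappa(v,v)1_{\{T=T'\}}\,.\]
The number of sets $T$ is at least $(n/(2j))^k\geq\theta^{-j/r_0}$. Hence
\begin{equation}\label{avg}
\E\abs{Y-\kappa(u,v)}^2\leq\theta^{j/r_0}+(32e^{-1/\theta})^j\leq K^{-2p}\,.
\end{equation}

\medskip
\textit{Step 2: tails.} Fix $\alpha\in[d]$ and write $W_T:=\abs{A_{(\alpha,T)}}^2$ and $W:=W_\emptyset$. We first show that for $\abs S=j$ and bounded $S$-invariant $\chi\geq0$,
\begin{equation}\label{tensor}
\E[\chi W^p]\leq p^j\,\E[\chi W^{p-1}W_S]\,.
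\end{equation}
In $(\C^2)^{\otimes p}$, let $e_0=|0\dots00\rangle$ and $e_1=|0\dots01\rangle$, and let $\Pi$ project onto the symmetric subspace. Let $\Theta_i$ be the average of $V^{\otimes p}e_ie_i^*(V^*)^{\otimes p}$ over $V\in\mathrm U(2)$. The symmetric subspace is irreducible of dimension $p+1$ and occurs with multiplicity one. Also $\abs{\Pi e_0}^2=1$ and $\abs{\Pi e_1}^2=1/p$. Schur's lemma therefore gives
\[\Theta_0=\frac{\Pi}{p+1}\leq p\,\Theta_1\,,\quad\text{and hence}\quad\Theta_0^{\otimes j}\leq p^j\,\Theta_1^{\otimes j}\,.\]
Let $z:=(A_{(\alpha,T)})_{T\subseteq S}\in(\C^2)^{\otimes j}$, and group the factors of $z^{\otimes p}$ by qubit. Then $W^p=\abs{\langle e_0^{\otimes j},z^{\otimes p}\rangle}^2$ and $W^{p-1}W_S=\abs{\langle e_1^{\otimes j},z^{\otimes p}\rangle}^2$. Integrating over $(U_\ell)_{\ell\in S}$ proves \eqref{tensor}.

Now let $\Phi(w):=w\min(w,K)^{p-1}$ and $q:=\E\Phi(W)$. Put $N:=\sum_{T\subseteq S}W_T$ and $\chi:=\min(1,K/N)^{p-1}$. Then $W\leq N$ and $N^p\leq2^{j(p-1)}\sum_{T\subseteq S}W_T^p$. Using invariance under bit flips in $S$ and \eqref{tensor}, we get
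\begin{align*}
q\leq\E\Phi(N)=\E[\chi N^p]\leq2^{jp}\,\E[\chi W^p]&\leq b^j\,\E[\chi W^{p-1}W_S]\\
&\leq b^j\,\E\bigl[\min(W,K)^{p-1}W_S\bigr]\,.
\end{align*}
Average over all $j$-subsets $S$ of $[n]$, and apply \eqref{avg} with $B=\emptyset$ and $u=v=(\alpha,\emptyset)$. As $\rho_{\alpha\alpha}\leq1$, this gives
\[q\leq b^j\bigl(\E\min(W,K)^{p-1}+1\bigr)\leq b^j\bigl(q^{1-1/p}+1\bigr)\,.\]
It follows that $q\leq2^pb^{jp}$, that is, $2^{j(p+1)}q\leq2^pK\omega$. By Markov's inequality and invariance under bit flips, every index $u$ satisfies
\begin{equation}\label{tail}
2^j\,\PP\bigl(\abs{A_u}^2>2^{-j}K\bigr)=O(\omega K^{-r_0})
\end{equation}
and $\E[\abs{A_u}^21_{\{\abs{A_u}^2>K\}}]=O(\omega K^{1-r_0})$. A product of two amplitudes is changed by truncation only if the larger one is truncated. Hence, for all $u,v$,
\begin{equation}\label{trunc}
\E\abs{A_u\ol{A_v}-\At_u\ol{\At_v}}=O(\omega K^{1-r_0})\,.
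\end{equation}
This proves (a).

\medskip
\textit{Step 3: the truncated identity.} Let $1\leq r\leq r_0$, let the indices be as in (b), and denote the truncated moment in (b) by $G(u_1,\dots,u_r;v_1,\dots,v_r)$. Let $S$ be a $j$-subset of $[n]\setminus[j]$. Let $\chi$ now be the indicator of the event that $\sum_{T\subseteq S}\abs{A_{w\cup T}}^2\leq K$ for each of the $2r$ indices $w$. It is $S$-invariant, and $\PP(\chi=0)=O(\omega K^{-r_0})$ by \eqref{tail}.

On $\{\chi=1\}$, every amplitude in \eqref{itereq} equals its truncation. A truncated monomial is bounded by $K^r$, so removing $\chi$ afterwards costs $O(\omega)$ per term. Since $r^j\omega\leq2^{-j}$, Proposition \ref{iter} yields
\begin{equation}\label{truncid}
G(u_1,\dots,u_r;v_1,\dots,v_r)=\sum_{S_1\sqcup\dots\sqcup S_r=S}\E\Bigl[\prod_{i=1}^r\At_{u_i\cup S_i}\cdot\ol{\At_{v_1\cup S}}\prod_{k=2}^r\ol{\At_{v_k}}\Bigr]+O(2^{-j})\,.
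\end{equation}

\medskip
\textit{Step 4: Wick's recursion.} Average \eqref{truncid} over $S$, and group the terms by the sizes $k_i=\abs{S_i}$. Each group equals a multinomial coefficient times the average over all families of disjoint subsets of $[n]\setminus[j]$ with these sizes. The coefficients sum to $r^j$.

Fix the sizes and choose $i$ with $k_i\geq j/r$. Freeze the other sets and call their union $S'$. Then $S_i$ is uniform among the $k_i$-subsets of the complement of $B:=[j]\cup S'$. Only the product
\[\At_{u_i\cup S_i}\,\ol{\At_{v_1\cup S'\cup S_i}}\]
depends on $S_i$, and the product of the other $2r-2$ factors is bounded by $K^{r-1}$. By \eqref{trunc} and \eqref{avg}, we may replace the average of the displayed product over $S_i$ by the constant $\kappa(u_i,v_1\cup S')$. The cost is
\[K^{r-1}\bigl(O(\omega K^{1-r_0})+K^{-p}\bigr)=O(\omega)\,.\]
The string of $u_i$ lies in $[j]$ and $S'$ is disjoint from $[j]$. So this constant vanishes unless $S'=\emptyset$. In that case $k_i=j$, and the multinomial coefficient is $1$. Summing over all groups gives
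\[G(u_1,\dots,u_r;v_1,\dots,v_r)=\sum_{i=1}^r\kappa(u_i,v_1)\,G\bigl((u_l)_{l\neq i};v_2,\dots,v_r\bigr)+O(2^{-j})\,,\]
where the empty moment is $1$. The sum over permutations in (b) satisfies the same recursion without an error term. Since $\abs{\kappa(u,v)}\leq1$, claim (b) follows by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $f$ be a $1$-Lipschitz function on the pure states. After subtracting a constant we have $\abs f\leq\sqrt2$. On matrices $X=aa^*$ we have $\norm X=\abs a^2$, and $X\mapsto\norm Xf(X/\norm X)$ is Lipschitz with constant at most $2+\sqrt2$. Therefore, for every density matrix $\rho'$,
\begin{equation}\label{compare}
d_W(\calE,\GAP(\rho'))\leq4\,d_W(\mu,\nu_{\rho'})\,.
\end{equation}
This gives the first inequality.

By a moment of a measure on Hermitian matrices we mean the integral of a monomial in the entries. There are $r\geq1$ and $\delta'>0$, depending only on $d$ and $\delta$, with the following property. If the moments of degree at most $r$ of a probability measure $\mu'$ are within $\delta'$ of those of some $\nu_\rho$, then $d_W(\mu',\nu_\rho)\leq\delta/2$. Otherwise we could find counterexamples $(\mu'_k,\rho_k)$ for $r=k$ and $\delta'=1/k$, with $\rho_k\to\rho$ along a subsequence. All moments of $\mu_k'$ and of $\nu_{\rho_k}$ would then converge to those of $\nu_\rho$. Since $\nu_\rho$ has a finite exponential moment, both sequences would converge to it weakly. Their second moments are eventually bounded, so they would also converge in $d_W$, a contradiction.

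Apply Proposition \ref{wick} with $r_0=2r$. If $j<1$, then $\eps>e^{-1/\theta}$, and the claim holds for large $C$. So assume $j\geq1$, and define $\widetilde a_x$ and $\widetilde\mu$ using the truncated amplitudes. By part (a),
\begin{equation}\label{mumu}
\E\,d_W(\mu,\widetilde\mu)\leq Cd^2\,2^{-j}\,.
\end{equation}

Let $f$ be a monomial of degree at most $r$. Split the strings into the subcubes $\{y\cup z:y\subseteq[j]\}$, where $z\subseteq[n]\setminus[j]$. The averages of $f(\widetilde a_x\widetilde a_x^*)$ over these subcubes are identically distributed. By Jensen's inequality,
\[\E\Bigl|\int f\,d\widetilde\mu-\int f\,d\nu_\rho\Bigr|^2\leq\E\Bigl|2^{-j}\sum_{y\subseteq[j]}f(\widetilde a_y\widetilde a_y^*)-\int f\,d\nu_\rho\Bigr|^2\,.\]
Expand the square on the right. By part (b) and Wick's formula, it changes by $O(2^{-j})$ if the $\widetilde a_y$ are replaced by independent copies of $Z$. After this replacement it equals $2^{-j}\operatorname{Var}f(ZZ^*)=O(2^{-j})$.

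Now apply Chebyshev's inequality to the finitely many monomials $f$, and Markov's inequality to \eqref{mumu}. We conclude that
\[\PP\bigl(d_W(\mu,\nu_\rho)>\delta\bigr)\leq C'2^{-j}\leq2C'\eps^{\theta\ln2}\,,\]
where $C'$ and $\theta$ depend only on $d$ and $\delta$.
\end{proof}

\end{document}
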